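\documentclass[leqno,twoside]{amsart}
\usepackage{amssymb,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\vec n}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Lipschitz shells and generic shells]
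{The von K\'arm\'an theory for Lipschitz shells, and linear bending
for generic shells at all scalings $\beta>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $\Gamma$-limits of 3d nonlinear elasticity for shells of thickness $h$
and energy $h^\beta$. The theory for $\beta\geq 4$, known for $\C^{1,1}$
mid-surfaces, is derived for all Lipschitz surfaces, including folded and
branched ones. The same is done for $\beta=2$. We then show that in the whole
range $\beta>2$ the limit is the linear bending energy, for every elliptic
$\C^2$ surface and for a Baire generic surface of any topology and of class
$\C^s$, $1\leq s<3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The two-dimensional model that describes a thin elastic body depends on how the
energy of the body scales with its thickness $h$. If $E^h$ is the nonlinear
elastic energy per unit thickness of a shell with mid-surface $S$, one looks for
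the $\Gamma$-limit of:
$$h^{-\beta}E^h\qquad\mbox{as } h\to 0.$$
For plates and $\beta\geq2$, the limits were found by Friesecke, James and
M\"uller \cite{FJMgeo,FJMhier}. For curved $S$, the case $\beta=0$ is due to
Le Dret and Raoult \cite{LR}, and $\beta=2$ to Friesecke, James, Mora and
M\"uller \cite{FJMM}. Our starting point is the theorem of Lewicka, Mora and
Pakzad \cite{LMP}, who obtained a von K\'arm\'an functional for $\beta=4$ and the
linear bending functional for $\beta>4$. That theorem has two restrictions: $S$
must be of class $\C^{1,1}$, and the range $2<\beta<4$ is excluded.

The first restriction rules out creases, conical points and junctions. Folded
plates have been treated in {\em linear} elasticity by Le Dret \cite{LD} and
Griso \cite{Gr}. Shell models that make sense on Lipschitz surfaces, with a
rotation field as an additional unknown, were proposed by Tamba\v ca \cite{Ta},
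Tamba\v ca and Tutek \cite{TT}, and Ljulj and Tamba\v ca \cite{LT}. We know of no
derivation from three-dimensional elasticity at this regularity.

As for the second restriction, Lewicka and Pakzad \cite{LP} conjectured that
infinitely many different theories occur for $2<\beta<4$. The published results
in this range concern special geometries, on which the limit is still linear
bending. They cover elliptic discs of class $\C^{4,\alpha}$ \cite{LMPell},
developable surfaces \cite{HLP}, and certain hyperbolic, degenerate hyperbolic
and mixed type regions \cite{Yao,CY1,CY2}.

\medskip

We relax both restrictions; the precise statements are in section
\ref{sec_results}. First, the theory of \cite{LMP} holds for {\em every compact
connected Lipschitz surface}, and for a larger class of sets which includes
branched structures (Theorems \ref{thlower} and \ref{thupper}). So does the theory
of \cite{FJMM} (Theorem \ref{thkir}). The normal may be discontinuous everywhere,
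and singularities of $S$ carry no energy of their own. Since there are no normal
coordinates, we do not rescale the shell to a fixed domain. Instead we look at it
on the scale $h$ around all points of $S$ at once, in the spirit of the unfolding
method \cite{CDG}. The recovery sequence is an average of quadratic polynomials,
one for each point of $S$, and it needs no Lipschitz truncation.

Second, the limit is the linear bending energy for {\em all} $\beta>2$ on every
elliptic surface of class $\C^2$, of any topology and with Lipschitz boundary
(Theorem \ref{thell}). The same holds for a {\em generic} surface of class $\C^s$,
$1\leq s<3$, with no assumption on curvature or topology (Theorem \ref{thgen}).
The reason is a dichotomy: such a surface is either elliptic or infinitesimally
rigid, even when it has a free boundary. In the rigid case the limit is finite
only on infinitesimal rigid motions. Thus the hierarchy of \cite{LP} can be seen
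only on a meagre subset of these spaces.

\medskip

The dichotomy fails for $s\geq 3$ (Remark \ref{remsharp}). We do not determine
the generic limit for $2<\beta<4$ in those classes.

\section{Statement of the main results}\label{sec_results}

Let $S\subset\R^3$ be a compact set with more than one point. Integrals over $S$
are taken with respect to $\mathcal H^2$, and $D(x,\rho)=S\cap B(x,\rho)$.

\begin{definition}
We call $S$ admissible if, for some $C_0\geq1$:
\begin{itemize}
\item[(S1)] $C_0^{-1}\rho^2\leq\mathcal H^2(D(x,\rho))\leq C_0\rho^2$ for all
$x\in S$ and $0<\rho\leq\mathrm{diam}\,S$.
\item[(S2)] Almost every point has a neighborhood in $S$ which is the image of an
open planar disc under a bilipschitz map (a chart).
\item[(S3)] For all Lipschitz functions $f$, all $x\in S$ and $\rho>0$:
$$\int_{D(x,\rho)}\Big|f-\fint_{D(x,\rho)}f\Big|^2
\leq C_0\rho^2\int_{D(x,C_0\rho)}|\nabla f|^2.$$
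\end{itemize}
\end{definition}

By (S2), the tangent plane $T_xS$ exists almost everywhere. We write $P(x)$ for
the orthogonal projection onto it, and $\n(x)$ for a measurable unit normal. The
tangential gradient $\nabla f(x)$ is regarded as a linear map on $\R^3$ vanishing
on $\n(x)$. The space $W^{1,2}(S)$ is the completion of the Lipschitz functions.
For a matrix $F$, the restriction of its bilinear form to $T_xS$ is denoted by
$F_{tan}$, and $\sym\nabla w$ stands for $(\sym\nabla w)_{tan}$.

Every compact connected Lipschitz surface is admissible, with or without
boundary, orientable or not. So are many branched complexes; see Appendix A.
The shell and its energy are:
$$S^h=\{z\in\R^3;~\dist(z,S)<h/2\},\qquad E^h(u)=\frac1h\int_{S^h}W(\nabla u).$$
For a $\C^{1,1}$ surface this is the shell of \cite{LMP}, with a rounded rim added
along $\partial S$. The assumptions on $W$ are those of \cite{LMP}: it is $\C^2$
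near $SO(3)$ and, for all $F\in\R^{3\times3}$ and $R\in SO(3)$:
$$W(RF)=W(F),\qquad W(R)=0,\qquad W(F)\geq C^{-1}\dist^2(F,SO(3)).$$
The quadratic forms:
$$\Q_3(F)=D^2W(\Id)(F,F),\qquad
\Q_2(x,F_{tan})=\min\{\Q_3(\tilde F);~\tilde F_{tan}=F_{tan}\}$$
see only the symmetric parts of their arguments, on which they are positive
definite.

Given energy levels $e^h>0$, we put throughout:
$$\e=\sqrt{e^h}/h.$$
Averages over normal segments are not available, so we average over balls. Fix a
radial $\varrho\in\C_c^\infty(B(0,1/4))$ with $\varrho\geq0$ and $\int\varrho=1$.
For $u^h\in W^{1,2}(S^h,\R^3)$ and $x\in S$, let:
$$\bar u^h(x)=\int\varrho(\zeta)u^h(x+h\zeta)\dd\zeta,\qquad
V^h[u^h]=\frac1\e(\bar u^h-\id).$$
The spaces of infinitesimal isometries and of finite strains are:
\begin{equation*}
\begin{split}
\V&=\{V\in W^{1,2}(S,\R^3);~\nabla V=AP\mbox{ for some }A\in W^{1,2}(S,so(3))\},\\
\B&=\mbox{the closure in $L^2(S)$ of }\{\sym\nabla w;~w\in W^{1,2}(S,\R^3)\}.
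\end{split}
\end{equation*}
The field $A$ is determined by $V$. With
$b_V(\tau,\eta)=\eta\cdot(\partial_\tau A)\n$ for $\tau,\eta\in T_xS$, define:
$$\tilde I(V)=\frac1{24}\int_S\Q_2(x,b_V),\qquad
I(V,B)=\frac12\int_S\Q_2\Big(x,B-\frac\kappa2(A^2)_{tan}\Big)+\tilde I(V).$$
If $S$ is $\C^{1,1}$ and $\Pi=\nabla\n$, then $b_V=(\nabla(A\n)-A\Pi)_{tan}$, and
these are the functionals of \cite{LMP}.

\begin{theorem}\label{thlower}
Let $S$ be admissible, $\e\to0$ and $\sqrt{e^h}/h^2\to\kappa\in[0,\infty]$. If
$E^h(u^h)\leq Ce^h$, then there are $Q^h\in SO(3)$ and $c^h\in\R^3$ such that,
along a subsequence, $\tilde u^h=(Q^h)^Tu^h-c^h$ satisfy the following.
\begin{itemize}
\item[(i)] $\frac1h\int_{S^h}|\nabla\tilde u^h-\Id|^2\leq C\e^2$.
\item[(ii)] $V^h[\tilde u^h]\to V$ in $W^{1,2}(S)$, for some $V\in\V$.
\item[(iii)] If $\kappa<\infty$, then
$\frac1h\sym\nabla V^h[\tilde u^h]\rightharpoonup B$ in $L^2(S)$ for some
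$B\in\B$, and $\liminf E^h(u^h)/e^h\geq I(V,B)$.
\item[(iv)] If $\kappa=\infty$, then $(A^2)_{tan}\in\B$ and
$\liminf E^h(u^h)/e^h\geq\tilde I(V)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thupper}
Let $S$ be admissible and $\sqrt{e^h}/h^2\to\kappa<\infty$. For all $V\in\V$ and
$B\in\B$ there are $u^h\in W^{1,2}(S^h,\R^3)$ such that:
$$V^h[u^h]\to V\mbox{ in }W^{1,2}(S),\quad
\frac1h\sym\nabla V^h[u^h]\to B\mbox{ in }L^2(S),\quad
\frac{E^h(u^h)}{e^h}\to I(V,B).$$
\end{theorem}

For $\beta=2$, let $\mathcal A$ be the set of $y\in W^{1,2}(S,\R^3)$ such that
$\nabla y=RP$ for some $R\in W^{1,2}(S,SO(3))$, and put:
$$I_2(y)=\frac1{24}\int_S\Q_2(x,b_y),\qquad
b_y(\tau,\eta)=\eta\cdot R^T(\partial_\tau R)\n.$$

\begin{theorem}\label{thkir}
Let $S$ be admissible.
\begin{itemize}
\item[(i)] If $E^h(u^h)\leq Ch^2$ then, up to translations and a subsequence,
$\bar u^h\to y$ in $W^{1,2}(S)$, where $y\in\mathcal A$ and
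$\liminf h^{-2}E^h(u^h)\geq I_2(y)$.
\item[(ii)] For each $y\in\mathcal A$ there are $u^h$ with $\bar u^h\to y$ in
$W^{1,2}(S)$ and $h^{-2}E^h(u^h)\to I_2(y)$.
\end{itemize}
\end{theorem}

These three theorems are proved in sections \ref{sec_lower} and \ref{sec_upper}.

\begin{remark}
If $S$ is polyhedral, then $I$ is a sum of von K\'arm\'an plate energies over the
faces. The traces of $V$ and of $A$ agree along each edge, so the edges act as
rigid joints. The space $\V$ can also be large when $S$ is nowhere smooth. On a
cylinder $\gamma\times[0,1]$ over a planar Lipschitz graph $\gamma$, every
$\phi\in W^{1,2}(\gamma)$ gives an element of $\V$ with $Az=\phi\, e_3\times z$.
\end{remark}

We now turn to the whole range $\beta>2$.

\begin{definition}
An admissible set $S$ has the linear bending property if the following holds
whenever $e^h\leq Ch^\beta$ for some $\beta>2$. For each $V\in\V$ there are $u^h$
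with $V^h[u^h]\to V$ in $W^{1,2}(S)$ and $E^h(u^h)/e^h\to\tilde I(V)$.
\end{definition}

We call $S$ {\em infinitesimally rigid} if $A$ is constant for every $V\in\V$. Such
a set has the linear bending property, since $V(x)=Ax+d$ is recovered by the
rigid motions $u^h(z)=\exp(\e A)z+\e d$. We call $S$ {\em elliptic} if it is the
closure of a connected, relatively compact Lipschitz domain in an embedded $\C^2$
surface, and its Gauss curvature $K$ is positive on $S$. The boundary may be empty.

\begin{theorem}\label{thell}
Every elliptic surface has the linear bending property.
\end{theorem}

Let $M$ be a compact connected smooth surface, with or without boundary. For real
$s\geq1$, let $X^s$ be the set of embeddings lying in the closure of
$\C^\infty(M,\R^3)$ in the $\C^s$ (H\"older) norm. It is an open subset of a Banach
space. For integer $s$ it consists of all $\C^s$ embeddings.

\begin{theorem}\label{thgen}
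Let $1\leq s<3$. For all $r$ in a residual subset of $X^s$, the surface $S=r(M)$
is elliptic or infinitesimally rigid. In particular, it has the linear bending
property.
\end{theorem}

Theorems \ref{thell} and \ref{thgen} are proved in sections \ref{sec_ell} and
\ref{sec_gen}. In Appendix B we deduce the following statement, in which $I$ and
$\tilde I$ equal $+\infty$ outside $\V\times\B$ and $\V$.

\begin{corollary}\label{corgamma}
\begin{itemize}
\item[(i)] If $S$ is admissible and $\sqrt{e^h}/h^2\to\kappa<\infty$, then:
$$(V,B)\mapsto\inf\{E^h(u)/e^h;~V^h[u]=V,~\sym\nabla V=hB\}$$
$\Gamma$-converge to $I$ in $W^{1,2}(S)\times L^2(S)$.
\item[(ii)] If $S$ is as in Theorem \ref{thell} or \ref{thgen}, and $e^h=h^\beta$
with any $\beta>2$, then $V\mapsto\inf\{E^h(u)/e^h;~V^h[u]=V\}$ $\Gamma$-converge
to $\tilde I$ in $W^{1,2}(S)$.
\end{itemize}
\end{corollary}

\section{Compactness and the lower bound: a proof of Theorem \ref{thlower}}
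\label{sec_lower}

In this section and the next, $S$ is admissible and $C$ denotes constants
independent of $h$. The properties of $S$ that we use are collected in Lemma
\ref{basic}.

We first write integrals over $S^h$ as integrals over $S\times\R^3$. Fix
$\theta\in\C_c^\infty(B(0,2))$ with $0\leq\theta\leq1$ and $\theta=1$ on $B(0,1)$.
By (S1), the function $\nu^h(z)=h^{-2}\int_S\theta((z-x)/h)\dd x$ satisfies:
\begin{equation}\label{nu}
C^{-1}\leq\nu^h\leq C,\qquad|\nabla\nu^h|\leq C/h\qquad\mbox{on }S^h.
\end{equation}
Let $\chi^h(x,\zeta)$ be the characteristic function of $\{x+h\zeta\in S^h\}$, and:
$$k^h(x,\zeta)=\chi^h(x,\zeta)\frac{\theta(\zeta)}{\nu^h(x+h\zeta)}.$$
Fubini's theorem gives:
\begin{equation}\label{unfold}
\frac1h\int_{S^h}f=\int_S\int_{B(0,2)}k^h(x,\zeta)f(x+h\zeta)\dd\zeta\dd x.
\end{equation}
By Lemma \ref{basic} (iii), $\chi^h(x,\cdot)$ converges a.e. to the characteristic
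function of the slab $\Lambda_x=\{\zeta;~|\zeta\cdot\n(x)|<1/2\}$. Moreover, $k^h$
converges boundedly a.e. to a function $k$ which vanishes for
$\zeta\notin\Lambda_x$ and satisfies:
\begin{equation}\label{kone}
\int_{T_xS}k(x,\tau+t\n)\dd\tau=1\qquad\mbox{for }|t|<1/2.
\end{equation}

The following rigidity estimate replaces Korn's inequality.

\begin{theorem}\cite{FJMgeo}\label{FJM}
Let $U\subset\R^3$ be a bilipschitz image of a ball. For each
$u\in W^{1,2}(U,\R^3)$ there is $R\in SO(3)$ with
$\int_U|\nabla u-R|^2\leq C\int_U\dist^2(\nabla u,SO(3))$, where $C$ depends only
on the bilipschitz constant.
\end{theorem}

For the rest of this section we assume:
\begin{equation*}
\mathbf{(H)}\qquad\qquad E^h(u^h)\leq Ce^h\quad\mbox{and}\quad\e\leq1.
\end{equation*}
Define, for $x\in S$ and $\zeta\in\R^3$:
$$F^h(x)=\int\varrho(\zeta)\nabla u^h(x+h\zeta)\dd\zeta,\qquad
H^h(x,\zeta)=\chi^h(x,\zeta)\frac{\nabla u^h(x+h\zeta)-F^h(x)}{\sqrt{e^h}}.$$
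The field $F^h$ is Lipschitz, $\nabla\bar u^h=F^hP$, and
$\int\varrho(\zeta)H^h(x,\zeta)\dd\zeta=0$.

\begin{lemma}\label{bounds}
Assume {\bf(H)}. Then:
\begin{itemize}
\item[(i)] $\|\dist(F^h,SO(3))\|_{L^2(S)}\leq C\sqrt{e^h}$ and
$\|\dist(F^h,SO(3))\|_{L^\infty(S)}\leq C\e$,
\item[(ii)] $\|\nabla F^h\|_{L^2(S)}\leq C\e$,
\item[(iii)] $H^h$ is bounded in $L^2(S\times B(0,L))$, for every $L$.
\end{itemize}
\end{lemma}
\begin{proof}
{\bf 1.} Let $g(x)^2=h^{-3}\int_{S^h\cap B(x,h)}\dist^2(\nabla u^h,SO(3))$. Then
$g\leq C\e$, and (S1) gives $\int_Sg^2\leq Ce^h$. Consider:
$$U_x=\bigcup_{x'\in D(x,h/4)}B(x',h/2)\subset S^h\cap B(x,h).$$
Each ball in this union contains $B(x,h/4)$, so $U_x$ is star-shaped with respect
to $B(x,h/4)$. It is therefore a bilipschitz image of $B(x,h)$, with a universal
constant. Theorem \ref{FJM} gives rotations $R_x$ with
$\int_{U_x}|\nabla u^h-R_x|^2\leq Ch^3g(x)^2$. Since $\int\varrho=1$ and
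$\int\nabla\varrho=0$, we get:
\begin{equation}\label{local}
|F^h(x)-R_x|+h|\nabla F^h(x)|\leq Cg(x),\qquad
\int_{U_x}|\nabla u^h-F^h(x)|^2\leq Ch^3g(x)^2.
\end{equation}
This proves (i) and (ii).

\smallskip
{\bf 2.} Let $z\in S^h\cap B(x,Lh)$, and pick $x_z\in S$ with $|z-x_z|<h/2$. Then
$z\in U_{x'}$ for all $x'\in D(x_z,h/4)$. Averaging over these $x'$ gives:
$$|\nabla u^h(z)-F^h(x)|^2\leq\frac C{h^2}\int_{D(x,(L+1)h)}
\mathbf 1_{U_{x'}}(z)|\nabla u^h(z)-F^h(x')|^2+|F^h(x')-F^h(x)|^2\dd x'.$$
Integrate against $h^{-3}\dd z\dd x$. By (\ref{local}), the first term contributes
at most $C_L\int_Sg^2$. By Lemma \ref{basic} (ii), the second contributes at most
$C_Lh^2\int_S|\nabla F^h|^2$. Both are bounded by $C_Le^h$.
\end{proof}

Below, $\Omega(x)$ denotes a linear map $\zeta\mapsto\Omega_\zeta(x)$ from $\R^3$
to $so(3)$ with $\Omega_{\n}=0$. Its bending form is:
\begin{equation}\label{defb}
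b(\tau,\eta)=\eta\cdot\Omega_\tau\n\qquad\forall\tau,\eta\in T_xS.
\end{equation}

\begin{lemma}\label{structure}
Assume {\bf(H)}, and that $F^h\to R$ and $\e^{-1}\nabla F^h\rightharpoonup R\,\Omega$
in $L^2(S)$. Let $H$ be a weak limit of $H^h$. Then, for a.e. $x\in S$ and a.e.
$\zeta\in\Lambda_x$:
$$\sym\big(R(x)^TH(x,\zeta)\big)_{tan}=(\zeta\cdot\n(x))\sym b(x).$$
\end{lemma}
\begin{proof}
{\bf 1.} Let $r$ be a chart and fix $v\in\R^2$. Put $x=r(\xi)$, $x'=r(\xi+hv)$ and
$\delta^h=(x'-x)/h$. Then $\delta^h\to\tau=\nabla r(\xi)v$ boundedly a.e. Since
$x'+h\zeta=x+h(\zeta+\delta^h)$, we have:
$$H^h(x',\zeta)=H^h(x,\zeta+\delta^h)
-\chi^h(x,\zeta+\delta^h)\int_0^1\frac1\e\nabla(F^h\circ r)(\xi+shv)v\dd s.$$
Test this identity with a continuous, compactly supported function of
$(\xi,\zeta)$, and move the translations onto the test function. The last integral
converges weakly in $L^2_{loc}$ to $R\Omega_\tau$, so in the limit:
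$$H(x,\zeta+\tau)=H(x,\zeta)+R(x)\Omega_\tau(x)\qquad
\mbox{for a.e. }\zeta\in\Lambda_x.$$
For a.e. $x$ this holds for all $v\in\mathbb Q^2$, and hence for all
$\tau\in T_xS$. Note that $R\in SO(3)$ by Lemma \ref{bounds} (i). Consequently,
for some field $H_0$:
$$R^TH(x,\tau+t\n)=H_0(x,t)+\Omega_\tau(x).$$

\smallskip
{\bf 2.} We claim that $H(x,\cdot)$ is curl free in $\Lambda_x$. Let
$\psi\in\C_c^\infty(\R^3)$. If $\mathrm{supp}\,\psi\subset\Lambda_x$, then
$\chi^h(x,\cdot)=1$ on $\mathrm{supp}\,\psi$ for small $h$, by Lemma \ref{basic}
(iii). For such $h$, the curl of $H^h(x,\cdot)$ tested with $\psi$ is zero. These
tested quantities converge weakly in $L^2(S)$, so their limit vanishes a.e. on
$\{x;~\mathrm{supp}\,\psi\subset\Lambda_x\}$. A countable family of $\psi$ gives the
claim.

Hence $\partial_t(R^TH\eta)=\partial_\eta(R^TH\n)=\Omega_\eta\n$ for
$\eta\in T_xS$, the derivatives being taken in $\zeta$. Thus:
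$$R^TH(x,\tau+t\n)\eta=H_1(x)\eta+t\,\Omega_\eta\n+\Omega_\tau\eta.$$
Since $\varrho$ is radial and $\int\varrho H\dd\zeta=0$, we have $H_1\eta=0$. The
lemma follows, because $\Omega_\tau$ is skew-symmetric.
\end{proof}

Let $R^h(x)$ be a rotation nearest to $F^h(x)$, chosen measurably. By Lemma
\ref{bounds} (i), the following fields are bounded in $L^2(S)$:
$$G^h=\frac1{\sqrt{e^h}}\big((R^h)^TF^h-\Id\big).$$

\begin{lemma}\label{liminf}
In the setting of Lemma \ref{structure}, let $G^h\rightharpoonup G$ in $L^2(S)$.
Then:
$$\liminf_{h\to0}\frac{E^h(u^h)}{e^h}\geq
\frac12\int_S\Q_2(x,G_{tan})+\frac1{24}\int_S\Q_2(x,b).$$
\end{lemma}
\begin{proof}
Put $Y^h=G^h+(R^h)^TH^h$. Where $\chi^h=1$, we have
$W(\nabla u^h(x+h\zeta))=W(\Id+\sqrt{e^h}Y^h)$. Let $\mathbf 1^h$ be the
characteristic function of $\{|Y^h|\leq(e^h)^{-1/4}\}$. The factors $\mathbf 1^h$,
$k^h$ and $R^h$ converge boundedly in measure. Hence, along a subsequence
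realizing the lower limit:
$$\mathbf 1^h\sqrt{k^h}\,Y^h\rightharpoonup\sqrt k\,(G+R^TH)\qquad
\mbox{in }L^2(S\times B(0,2)).$$
By (\ref{unfold}), Taylor's formula and convexity of $\Q_3$:
$$\liminf_{h\to0}\frac{E^h(u^h)}{e^h}\geq\frac12\int_S\int k\,\Q_3(G+R^TH)
\geq\frac12\int_S\int_{-1/2}^{1/2}\Q_2(x,G_{tan}+tb)\dd t\dd x.$$
The last step uses Lemma \ref{structure} and (\ref{kone}). It remains to integrate
in $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thlower}]
Let $Q^h$ be a rotation nearest to $\fint_SF^h$. By (S3) and Lemma \ref{bounds},
$\|F^h-Q^h\|_{L^2}\leq C\e$. Choose $c^h$ so that $V^h=V^h[\tilde u^h]$ has mean
zero, and replace $u^h$ by $\tilde u^h$. Then (i) follows from (\ref{unfold}) and
Lemma \ref{bounds} (iii).

The fields $A^h=(F^h-\Id)/\e$ are bounded in $W^{1,2}(S)$. Along a subsequence,
$A^h\to A$ weakly in $W^{1,2}$ and strongly in $L^4$, and $G^h\rightharpoonup G$ in
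$L^2$. Since $\nabla V^h=A^hP$, we get $V^h\to V$ in $W^{1,2}$ with $\nabla V=AP$.
Next:
\begin{equation}\label{strain}
\frac1h\sym A^h+\frac\e{2h}(A^h)^TA^h=\frac{(F^h)^TF^h-\Id}{2\sqrt{e^h}}
=\sym G^h+\frac{\sqrt{e^h}}2(G^h)^TG^h.
\end{equation}
The last term tends to $0$ in $L^2$, because $\sqrt{e^h}|G^h|\leq C\e$.
Multiplying (\ref{strain}) by $h$ shows that $\sym A=0$, which proves (ii).

Recall that $\e/h\to\kappa$. If $\kappa<\infty$, then by (\ref{strain}) the fields
$\frac1h\sym\nabla V^h$ converge weakly to
$B=(\sym G+\frac\kappa2A^2)_{tan}$, and so $B\in\B$. If $\kappa=\infty$, then
$\frac1\e\sym\nabla V^h\to\frac12(A^2)_{tan}$ in $L^2$. In both cases the lower
bound follows from Lemma \ref{liminf} with $R=\Id$ and $\Omega=\nabla A$.
\end{proof}

\section{Recovery sequences: proofs of Theorems \ref{thupper} and \ref{thkir}}
\label{sec_upper}

We begin with a compatibility condition. Suppose that $\nabla y=XP$, where the
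map $y$ and the matrix field $X$ are in $W^{1,2}(S)$. In a chart,
$0=\mathrm{curl}(X\nabla r)=(\partial_1X)\partial_2r-(\partial_2X)\partial_1r$.
Hence $\Omega=\nabla A$ for $V\in\V$, and $\Omega=R^T\nabla R$ for
$y\in\mathcal A$, satisfy:
\begin{equation}\label{compat}
\Omega_\tau\eta=\Omega_\eta\tau\qquad\forall\tau,\eta\in T_xS.
\end{equation}
Under (\ref{compat}), the form $b$ in (\ref{defb}) is symmetric, and we identify
it with a symmetric matrix such that $b\n=0$. On tangent vectors,
$\xi\cdot\Omega_\tau\eta$ is symmetric in $(\tau,\eta)$ and skew in $(\eta,\xi)$,
so it vanishes. Therefore:
\begin{equation}\label{Omega}
\Omega_\zeta=b\zeta\otimes\n-\n\otimes b\zeta.
\end{equation}

The next result reduces all our upper bounds to constructions on $S$.

\begin{proposition}\label{lift}
Let $\e\leq1$, $y^h\in W^{1,2}(S,\R^3)$ and $R^h\in W^{1,2}(S,SO(3))$. Assume that:
$$\Omega^h=\frac1\e(R^h)^T\nabla R^h\to\Omega,\qquad
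G^h=\frac1{\sqrt{e^h}}\big((R^h)^T\nabla y^h-P\big)\to G\qquad\mbox{in }L^2(S),$$
where $\Omega$ satisfies (\ref{compat}). Then there are $u^h\in W^{1,2}(S^h,\R^3)$
such that:
\begin{itemize}
\item[(i)] $E^h(u^h)/e^h\to\frac12\int_S\Q_2(x,G_{tan})+\frac1{24}\int_S\Q_2(x,b)$,
\item[(ii)] $\|\bar u^h-y^h\|_{W^{1,2}(S)}+\|F^h-R^h\|_{L^2(S)}\leq C\sqrt{e^h}$,
\item[(iii)] $\big((F^h)^TF^h-\Id\big)_{tan}/(2\sqrt{e^h})\to\sym G_{tan}$ in
$L^2(S)$.
\end{itemize}
Here $F^h$ is associated with $u^h$ as in section \ref{sec_lower}.
\end{proposition}
\begin{proof}
{\bf 1.} For a matrix $F$ with $F\n=0$, let $F^*$ minimize $\Q_3$ among the matrices
$F+a\otimes\n$, $a\in\R^3$. The map $F\mapsto F^*$ is linear, it is bounded
uniformly in $x$, and $\Q_3(F^*)=\Q_2(x,F_{tan})$. For a.e. $x\in S$ define the
polynomial:
$$q_x(\zeta)=G^*\zeta+t\,b\zeta-\frac12(\zeta\cdot b\zeta)\n+\frac{t^2}2b^*\n,
\qquad t=\zeta\cdot\n,$$
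with $G,b,\n$ evaluated at $x$. Its coefficients belong to $L^2(S)$. By
(\ref{Omega}):
\begin{equation}\label{gradq}
\nabla q_x(\zeta)=G^*+t\,b^*+\Omega_\zeta.
\end{equation}
Comparing gradients in $\zeta$, and values at $\zeta=\xi$, we obtain:
\begin{equation}\label{shift}
q_x(\xi)+\Omega_\xi(\zeta-\xi)+q_x(\zeta-\xi)=q_x(\zeta)\qquad\forall\xi\in T_xS.
\end{equation}
Let $\lambda(z,x)=h^{-2}\theta((z-x)/h)/\nu^h(z)$, so that
$\int_S\lambda(z,x)\dd x=1$. For $z\in S^h$, set:
\begin{equation}\label{ansatz}
u^h(z)=\int_S\lambda(z,x)\Big[y^h(x)+R^h(x)\Big(z-x
+h\sqrt{e^h}\,q_x\Big(\frac{z-x}h\Big)\Big)\Big]\dd x.
\end{equation}
This map is smooth, although $q_x$ is only measurable in $x$.

\smallskip
{\bf 2.} Fix $x_0\in S$. Put $D_j=D(x_0,4C_0^jh)$ for $j=0,1,2$, and:
$$m^h(x_0)^2=\fint_{D_2}|\Omega^h|^2+|G^h|^2+|\Omega|^2+|G|^2.$$
The integrands converge in $L^1(S)$, so they are equi-integrable. Hence
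$hm^h\to0$ uniformly on $S$. By Lemma \ref{basic} (ii), the functions $(m^h)^2$ are
equi-integrable as well.

Let $R_0$ be a rotation nearest to $\fint_{D_1}R^h$, and define:
$$a(x)=\frac{R_0^TR^h(x)-\Id}{\sqrt{e^h}},\qquad
w(x)=\frac{R_0^Ty^h(x)-x-d}{h\sqrt{e^h}},$$
where $d\in\R^3$ is such that $\fint_{D_0}w=0$. Then:
\begin{equation}\label{aw}
h\nabla a=R_0^TR^h\Omega^h,\qquad h\nabla w=aP+R_0^TR^hG^h.
\end{equation}
Applying (S3) twice gives $\fint_{D_1}|a|^2+\fint_{D_0}|w|^2\leq Cm^h(x_0)^2$.

Let $z=x_0+h\zeta\in S^h$ with $|\zeta|<2$. Only points $x\in D_0$ contribute to
(\ref{ansatz}). Writing $\xi=(x-x_0)/h$, we find:
\begin{equation*}
\begin{split}
R_0^Tu^h(z)&=z+d+h\sqrt{e^h}\int_{D_0}\lambda(z,x)\Psi(x,\zeta)\dd x,\\
\Psi(x,\zeta)&=w(x)+a(x)(\zeta-\xi)+R_0^TR^h(x)\,q_x(\zeta-\xi).
\end{split}
\end{equation*}
Thus $R_0^T\nabla u^h(z)=\Id+\sqrt{e^h}\,Y^h(x_0,\zeta)$, where:
$$Y^h=\nabla_\zeta\int_{D_0}\lambda(x_0+h\zeta,x)\Psi(x,\zeta)\dd x.$$
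By (\ref{nu}), $|\lambda|+|\nabla_\zeta\lambda|\leq Ch^{-2}$. It follows that:
\begin{equation}\label{Ybound}
|Y^h(x_0,\zeta)|\leq Cm^h(x_0),\qquad\sqrt{e^h}\,|Y^h|\to0\quad\mbox{uniformly}.
\end{equation}

\smallskip
{\bf 3.} We now find the limit of $\sym Y^h$. It suffices to prove (i) and (iii)
along a subsequence of any given sequence. Let $o(1)$ denote functions of $x$
whose mean square over the relevant disc $D_j$ tends to $0$. By Lemma \ref{basic}
(ii) and (iii), we may assume the following for a.e. $x_0$. The numbers $m^h(x_0)$
are bounded, $\xi\cdot\n(x_0)\to0$ uniformly on $D_2$, and:
$$\Omega^h=\Omega(x_0)+o(1),\quad G^h=G(x_0)+o(1),\quad P=P(x_0)+o(1),\quad
q_x=q_{x_0}+o(1),$$
the last relation holding for the coefficients. Fix such an $x_0$, and write
$\Omega,G,b,q$ for the values at $x_0$. Note that $R_0^TR^h$ is bounded and equals
$\Id+o(1)$.

By (\ref{aw}), $h\nabla(a-\Omega_\xi)=o(1)$. So (S3) provides bounded constant
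matrices $Z^h$ with:
$$a=Z^h+\Omega_\xi+o(1)\qquad\mbox{on }D_1.$$
The mean of $2\sym a=-\sqrt{e^h}a^Ta$ tends to $0$, so we may take $Z^h\in so(3)$.
By (\ref{aw}) and (\ref{gradq}), both $h\nabla w$ and $h\nabla(Z^h\xi+q(\xi))$ equal
$(Z^h+\Omega_\xi)P+G+o(1)$. Using (S3) again:
$$w=const+Z^h\xi+q(\xi)+o(1)\qquad\mbox{on }D_0.$$
The distance of $\xi$ from $T_{x_0}S$ tends to $0$, so (\ref{shift}) yields:
$$\Psi(x,\zeta)=const+Z^h\zeta+q(\zeta)+o(1).$$
The error is a quadratic polynomial in $\zeta$ with coefficients $o(1)$. The other
terms do not depend on $x$, and $\int\lambda\dd x=1$. Therefore:
\begin{equation}\label{Ylim}
\sym Y^h(x_0,\zeta)-\sym(G+tb)^*\to0,\qquad t=\zeta\cdot\n(x_0),
\end{equation}
uniformly over $|\zeta|<2$ with $x_0+h\zeta\in S^h$.

\smallskip
{\bf 4.} By (\ref{Ybound}), the functions $k^hW(\Id+\sqrt{e^h}Y^h)/e^h$ are bounded
by $C(m^h)^2$. By (\ref{Ylim}), they converge a.e. to
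$\frac12k\,\Q_2(x_0,G_{tan}+tb)$. Vitali's theorem, (\ref{unfold}) and (\ref{kone})
give (i). Since:
$$F^h(x_0)=R_0\Big(\Id+\sqrt{e^h}\int\varrho\,Y^h(x_0,\zeta)\dd\zeta\Big),$$
assertion (iii) follows in the same way. This formula also gives:
$$|F^h-R^h|(x_0)\leq C\sqrt{e^h}\,m^h(x_0)+2\Big|R^h(x_0)-\fint_{D_1}R^h\Big|,$$
so $\|F^h-R^h\|_{L^2}\leq C\sqrt{e^h}$ by Lemma \ref{basic} (ii). Finally,
$\nabla(\bar u^h-y^h)=(F^h-R^h)P-\sqrt{e^h}R^hG^h$. After adding a constant to
$u^h$, we obtain (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thupper}]
By a diagonal argument, we may assume that $B=\sym\nabla w$ with $w$ Lipschitz. Let:
$$y^h=\id+\e V+\sqrt{e^h}\,w,\qquad R^h=\exp(\e A).$$
The exponential has bounded derivative on $so(3)$, so $\Omega^h\to\nabla A$ in $L^2$
by dominated convergence. Also $A\in L^6(S)$ and:
$$\Big|(R^h)^T(\Id+\e A)-\Id+\frac{\e^2}2A^2\Big|\leq C\e^3|A|^3.$$
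Since $\e^2/\sqrt{e^h}\to\kappa$, we get $G^h\to\nabla w-\frac\kappa2A^2P$ in $L^2$.
Proposition \ref{lift} gives $u^h$ with $E^h(u^h)/e^h\to I(V,B)$ and
$V^h[u^h]\to V$. The fields $A^h=(F^h-\Id)/\e$ converge to $A$ in $L^2$. They are
bounded in $W^{1,2}$ by Lemma \ref{bounds}, so they converge in $L^4$. The first
equality in (\ref{strain}) and Proposition \ref{lift} (iii) now show that
$\frac1h\sym\nabla V^h[u^h]\to B$ in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thkir}]
Here $\e=1$. By Lemma \ref{bounds}, a subsequence of $F^h$ converges to some
$R\in W^{1,2}(S,SO(3))$, weakly in $W^{1,2}$ and strongly in $L^2$. As
$\nabla\bar u^h=F^hP$, part (i) follows from Lemma \ref{liminf} with
$\Omega=R^T\nabla R$. For (ii), apply Proposition \ref{lift} to $y^h=y$ and $R^h=R$.
\end{proof}

\section{Elliptic surfaces: a proof of Theorem \ref{thell}}\label{sec_ell}

As in \cite{LMPell}, we prove a density result and then correct regular
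infinitesimal isometries. At $\C^2$ regularity we do not look for exact
isometries. An error of arbitrarily high order in $\e$ is enough.

Let $r$ be the position vector, and write $Az=[c]z=c\times z$. For an
$\R^3$-valued $1$-form $\omega$, let:
$$(\omega\times dr)(\tau,\eta)=\omega(\tau)\times dr(\eta)-\omega(\eta)\times dr(\tau).$$
Then $d(c\times dr)=dc\times dr$. The elements of $\V$ are the primitives of the
exact forms $c\times dr$ with $c\in W^{1,2}(S,\R^3)$.

We use the classical description of such $c$ by the Gauss map and the support
function (for infinitesimal bendings see \cite[Chapter 12]{Spivak}). Let
$\Sigma\supset S$ be a connected $\C^2$ surface without boundary on which $K>0$,
oriented so that $\Pi>0$. The map $\n:\Sigma\to\mathbb S^2$ is a local $\C^1$
diffeomorphism. We give $\Sigma$ the smooth structure and the metric pulled back
from $\mathbb S^2$, and identify tangent vectors with their images under $d\n$.
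Then $\n$ is smooth, $r$ is $\C^1$, and the spaces $W^{1,p}$ are unchanged. For a
function $\phi$, put:
$$c_\phi=\nabla\phi+\phi\n,\qquad\mbox{so that}\qquad
dc_\phi=\D\phi:=\nabla^2\phi+\phi\,\Id.$$
If $c\in W^{1,p}$ and $\n\cdot dc=0$, then $c=c_\phi$ with
$\phi=c\cdot\n\in W^{2,p}$. In particular $r=c_\sigma$, where
$\sigma=r\cdot\n\in\C^2$ and $\D\sigma=\Pi^{-1}>0$.

The tensor $\cof\D\phi$ is divergence free for smooth $\phi$. By approximation, so
is the continuous, positive definite tensor $a=\cof\D\sigma$. Thus the following
operator has both divergence and nondivergence form:
$$L\phi=a:\D\phi=\Div(a\nabla\phi)+(\mathrm{tr}\,a)\phi.$$
A computation in an eigenbasis of $\D\sigma$ shows that the tangential part of
$\omega\times dr$ vanishes exactly when $\n\cdot\omega=0$, and that:
\begin{equation}\label{Lphi}
dc_\phi\times dr=(L\phi)\,\n\;\mathrm{vol}.
\end{equation}
So $dc\times dr=0$ if and only if $c=c_\phi$ with $L\phi=0$.

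\begin{lemma}\label{ovaloid}
If $\partial S=\emptyset$, then $S$ is infinitesimally rigid.
\end{lemma}
\begin{proof}
This is Blaschke's argument. The surface bounds a convex body, so $\sigma>0$ after a
translation. The trilinear form $\int_S\phi_1\cof\D\phi_2:\D\phi_3$ is symmetric on
smooth functions, and hence on $W^{2,2}$. If $L\phi=0$, it follows that
$2\int_S\sigma\det\D\phi=\int_S\phi L\phi=0$. But $a:\D\phi=0$ forces
$\det\D\phi<0$ wherever $\D\phi\neq0$. Hence $dc_\phi=0$.
\end{proof}

From now on $\partial S\neq\emptyset$. Fix a connected smooth domain $\Sigma'$ with
nonempty boundary and $S\subset\Sigma'\Subset\Sigma$. We use two known facts.
\begin{itemize}
\item[(E1)] For $2\leq p<\infty$, the operator
$L:W^{2,p}\cap W_0^{1,p}(\Sigma')\to L^p(\Sigma')$ is Fredholm of index zero. A
solution in $W^{2,2}\cap W_0^{1,2}$ with right hand side in $L^p$ belongs to
$W^{2,p}$. This needs only continuity of $a$ \cite[Section 9.6]{GT}.
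\item[(E2)] A $W^{1,2}_{loc}$ solution of $L\psi=0$ on a connected open set vanishes
identically if it vanishes on a nonempty open subset \cite{Al}.
\end{itemize}
Let $\theta_1,\dots,\theta_N$ be smooth closed $1$-forms representing a basis of the
compactly supported cohomology $H^1_c(\mathrm{int}\,S)$. The periods of a $1$-form
$\eta$ are the integrals $\int_S\theta_j\wedge\eta$. By Poincar\'e duality, a closed
$L^2$ form with zero periods is the differential of a $W^{1,2}(S)$ function. We
write $\Per(c)\in(\R^3)^N$ for the periods of $c\times dr$.

\begin{lemma}\label{linear}
Let $\mathcal K=\{\phi\in W^{2,2}(S);~L\phi=0\}$ and
$\mathcal K_\infty=\mathcal K\cap\bigcap_{p<\infty}W^{2,p}(S)$.
\begin{itemize}
\item[(i)] $L:W^{2,p}(S)\to L^p(S)$ has a bounded linear right inverse, for
$2\leq p<\infty$.
\item[(ii)] $\mathcal K_\infty$ is dense in $\mathcal K$.
\item[(iii)] The map $\phi\mapsto\Per(c_\phi)$ sends $\mathcal K_\infty$ onto
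$(\R^3)^N$.
\end{itemize}
\end{lemma}
\begin{proof}
{\bf 1.} For (i) we use the extension device of \cite[Section 5]{LMP}. Let
$\mathcal N$ be the kernel of the operator in (E1). By symmetry of $L$, the range
is $\mathcal N^\perp$. By (E2), restriction to $O=\Sigma'\setminus S$ is injective
on $\mathcal N$. Hence for each $f\in L^p(\Sigma')$ there is a unique
$\psi_f\in\mathcal N$ with $f-\mathbf 1_O\psi_f\in\mathcal N^\perp$, and $\psi_f$
is linear and continuous in $f$. Solving the Dirichlet problem with this right
hand side proves (i).

For (ii), extend $\phi\in\mathcal K$ to a compactly supported element of
$W^{2,2}(\Sigma')$. Then $f=L\phi$ lies in $\mathcal N^\perp$ and vanishes on $S$.
Let $f_k$ be its truncation at height $k$. The functions
$f_k-\mathbf 1_O\psi_{f_k}\in\mathcal N^\perp$ are bounded, vanish on $S$, and
converge to $f$ in $L^2$. By (E1), they equal $L\phi_k$ for some
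$\phi_k\in\bigcap_pW^{2,p}$ converging to $\phi$ in $W^{2,2}$.

\smallskip
{\bf 2.} We note that (E2) applies to each $\psi\in L^2_{loc}$ satisfying
$\int\psi L\phi=0$ for all test functions $\phi$. Indeed, let $\chi$ be a cut-off
function in a small disc $U$, and let $L_0=\Div(a\nabla\cdot)$. Testing with
$\chi\phi$ gives:
$$\Big|\int_U\chi\psi L_0\phi\Big|\leq C\|\phi\|_{W^{1,2}}\qquad
\forall\phi\in W^{2,2}\cap W_0^{1,2}(U).$$
By the Lax--Milgram theorem, the integral equals $\int_U\psi'L_0\phi$ for some
$\psi'\in W_0^{1,2}(U)$. As $L_0\phi$ ranges over all of $L^2(U)$, we get
$\chi\psi=\psi'\in W^{1,2}$.

\smallskip
{\bf 3.} By (ii), it suffices to prove (iii) for $\mathcal K$. Let $e_j\in\R^3$ and
$\vartheta=\sum e_j\theta_j$. Suppose that the functional:
$$\ell(\phi)=\sum_je_j\cdot\int_S\theta_j\wedge(c_\phi\times dr)$$
vanishes on $\mathcal K$. By (i), there is $\psi\in L^2(S)$ with
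$\ell(\phi)=\int_S\psi L\phi$ for all $\phi\in W^{2,2}(S)$. Extend $\psi$ and
$\vartheta$ by zero to $\Sigma'$. On a disc $U\subset\Sigma'$, write $\vartheta=dk$.
For $\phi\in\C_c^\infty(U)$, formula (\ref{Lphi}) gives
$\ell(\phi)=-\int(k\cdot\n)L\phi$. So $\psi+k\cdot\n$ is a solution in $U$ in the
sense of step 2.

Call $U$ good if the primitive $k$ can be chosen so that $\psi+k\cdot\n=0$ in $U$.
This choice is unique, because $\n$ is an open map. Discs in $O$ are good, with
$k=0$. By (E2), a disc that meets a good disc is good. Hence all discs are good,
and their primitives patch to a function $k$ on $\Sigma'$, with $dk=\vartheta$ and
$k=0$ on $O$. Since $\vartheta=0$ near $\partial S$, the function $k$ has compact
support in $\mathrm{int}\,S$. Therefore all $e_j$ vanish.
\end{proof}

We also need a simple fact about forms. If $d\eta\in L^p(S)$, then solving a Poisson
equation on $\Sigma'$ gives a form $\eta'$, depending linearly on $\eta$, with:
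\begin{equation}\label{poisson}
d\eta'=d\eta,\qquad\|\eta'\|_{W^{1,p}(S)}\leq C\|d\eta\|_{L^p(S)}.
\end{equation}
Suppose that $\eta\in L^2$ has zero periods. Then $\eta-\eta'$ is closed, and its
periods are bounded by $C\|d\eta\|_{L^2}$. We remove them by subtracting a closed
form from a fixed finite dimensional space. This gives $y\in W^{1,2}(S)$ with:
\begin{equation}\label{hodge}
\|dy-\eta\|_{L^2(S)}\leq C\|d\eta\|_{L^2(S)}.
\end{equation}

\begin{lemma}\label{solve}
Let $2\leq p<\infty$, and let $\mathcal Y^p$ be the space of $\R^3$-valued
$1$-forms $\omega\in L^p(S)$ with $d\omega\in L^p(S)$. There is a bounded linear map
$T:\mathcal Y^p\times(\R^3)^N\to W^{1,p}(S,\R^3)$ such that $c=T(\omega,\pi)$
satisfies:
$$(dc-\omega)\times dr=0,\qquad\Per(c)=\pi.$$
\end{lemma}
\begin{proof}
Take $\omega'$ as in (\ref{poisson}). Cover $S$ by finitely many bilipschitz discs
and half-discs, with a smooth partition of unity $\chi_i$. On each of them
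$\omega-\omega'=dk_i$, where $k_i\in W^{1,p}$ has mean zero. For $k=\sum\chi_ik_i$
we have:
$$\omega-dk=\omega'-\sum k_i\,d\chi_i\in W^{1,p}.$$
Let $X\in W^{1,p}$ be the tangent field with $X\cdot d\n=\n\cdot(\omega-dk)$. Then
$\tilde\omega=\omega-dk+dX$ satisfies $\n\cdot\tilde\omega=0$, so
$\tilde\omega\times dr=f\n\,\mathrm{vol}$ for some $f\in L^p$. Solve $L\phi=f$ by
Lemma \ref{linear} (i) and put $c=k-X+c_\phi$. Finally, adjust the periods by
Lemma \ref{linear} (iii). Each step is linear and bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thell}]
{\bf 1.} By Lemma \ref{ovaloid}, we may assume that $\partial S\neq\emptyset$. By
Lemma \ref{linear} (ii) and (iii), an element of $\mathcal K$ with zero periods is a
limit of elements of $\mathcal K_\infty$ with zero periods. By a diagonal argument,
it is thus enough to recover $V$ with $dV=c_0\times dr$ and
$c_0\in\bigcap_pW^{1,p}$.

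Fix $p>2$ with $(p+2)(\beta-2)>8$, and let $\delta=\e^{p/4}$. Extension and
mollification at scale $\delta$ give a linear operator $J$ such that:
$$\|Jc\|_{W^{1,\infty}}\leq C\delta^{-2/p}\|c\|_{W^{1,p}},\qquad
\|c-Jc\|_{L^\infty}\leq C\delta^{1-2/p}\|c\|_{W^{1,p}}.$$
We parametrize rotations by the Cayley transform:
\begin{equation}\label{cayley}
R_c=\Big(\Id-\frac\e2[c]\Big)^{-1}\Big(\Id+\frac\e2[c]\Big),\qquad
R_c^TdR_c=\frac{\e\,[\,dc-\frac\e2c\times dc\,]}{1+\e^2|c|^2/4}.
\end{equation}
Let $\pi(c)$ be the periods of $-\e^{-1}(R_c-\Id-\e[c])\,dr$, and consider the
equation:
\begin{equation}\label{fixed}
c=c_0+T\Big(\frac\e2Jc\times dc,~\pi(c)\Big).
\end{equation}
We have $|d(Jc\times dc')|\leq C|dJc|\,|dc'|$. So the bilinear map
$(c,c')\mapsto\e Jc\times dc'$, from $W^{1,p}\times W^{1,p}$ to $\mathcal Y^p$, has
norm at most $C\e\delta^{-2/p}=C\e^{1/2}$. On bounded subsets of
$W^{1,p}\subset L^\infty$, the map $\pi$ and its Lipschitz constant are $O(\e)$.
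Hence, for small $\e$, the right hand side of (\ref{fixed}) is a contraction of the
closed unit ball around $c_0$. Its fixed point satisfies
$\|c-c_0\|_{W^{1,p}}\leq C\e^{1/2}$.

\smallskip
{\bf 2.} Put $R^h=R_c$. Since $\Per(c)=\pi(c)$, the form $R^hdr$ has zero periods.
By (\ref{fixed}), $(dc-\frac\e2Jc\times dc)\times dr=0$. Together with
(\ref{cayley}), this gives:
$$|d(R^hdr)|\leq C\e^2|c-Jc|\,|dc|.$$
By (\ref{hodge}), there is $y^h\in W^{1,2}(S,\R^3)$ with:
$$\|dy^h-R^hdr\|_{L^2}\leq C\e^2\delta^{1-2/p}=C\e\cdot\e^{(p+2)/4}=o(\e h).$$
In the last step we used $\e\leq Ch^{(\beta-2)/2}$ and the choice of $p$. Thus
$G^h\to0$ in $L^2$, while $\Omega^h\to[dc_0]=\nabla A$ by (\ref{cayley}). After
adding constants, $(y^h-r)/\e\to V$ in $W^{1,2}$. Proposition \ref{lift} gives the
required deformations.
\end{proof}

\section{Generic surfaces: a proof of Theorem \ref{thgen}}\label{sec_gen}

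For $r\in X^s$ and $j\in\mathbb N$, let $\mathcal Z_j(r)$ be the set of
$c\in W^{1,2}(M,\R^3)$ such that:
$$dc\times dr=0,\qquad\int_Mc=0,\qquad\|c\|_{L^2}=1,\qquad\|c\|_{W^{1,2}}\leq j,$$
with respect to a fixed metric on $M$. If $r_k\to r$ in $\C^1$ and
$c_k\in\mathcal Z_j(r_k)$, then a subsequence of $c_k$ converges weakly in $W^{1,2}$
to an element of $\mathcal Z_j(r)$. So the sets:
$$\mathcal F_j=\{r\in X^s;~\mathcal Z_j(r)\neq\emptyset\}$$
are closed. Outside their union, $r(M)$ is infinitesimally rigid.

Suppose that a piece of the surface is the graph of a smooth function $f$ over a
simply connected planar domain, and that $dc\times dr=0$. The third component of
this equation gives $(c_1,c_2)=(\partial_2v,-\partial_1v)$ for some $v\in W^{2,2}$.
The relation $\n\cdot dc=0$ reads $dc_3=\partial_1f\,dc_1+\partial_2f\,dc_2$, and its
exterior derivative is:
\begin{equation}\label{bracket}
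[f,v]:=\cof\nabla^2f:\nabla^2v=0.
\end{equation}
Also, $dc=0$ exactly where $\nabla^2v=0$.

We shall destroy the solutions of (\ref{bracket}) by small ripples that run along
the asymptotic lines. The idea of removing all nontrivial solutions of a linear
equation by perturbing its coefficients goes back to Nirenberg \cite{Ni}.

\begin{lemma}\label{ripple}
Let $s<3$, and let $r$ be a smooth embedding in the interior of $\mathcal F_j$. Then
there is $c\in\mathcal Z_j(r)$ with $dc=0$ a.e. on $\{K<0\}$.
\end{lemma}
\begin{proof}
{\bf 1.} Near an interior point where $K<0$, the surface is the graph of some $f$.
The quadratic form $p(\xi)=\xi\cdot(\cof\nabla^2f)\xi$ has exactly two null
directions. So there are smooth local functions $\psi_1,\psi_2$, with independent
gradients and $p(\nabla\psi_i)=0$.

By Vitali's covering theorem, countably many disjoint closed discs, each inside
such a neighborhood, cover almost all of $\{K<0\}$. Since $\mathcal Z_j(r)$ is
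weakly compact, it suffices to find $c$ with $dc=0$ on any finite number of these
discs.

Fix $\gamma$ with $\max(s,2)<\gamma<3$. On each of the chosen discs $U$, replace $f$
by $f+g_\lambda$, where:
$$g_\lambda=\lambda^{-\gamma}\chi\,(\cos\lambda\psi_1+\cos\lambda\psi_2).$$
Here $\chi$ is smooth, positive inside $U$, and zero outside. The resulting
embeddings $r_\lambda$ converge to $r$ in $X^s$ as $\lambda\to\infty$. So there are
$c_\lambda\in\mathcal Z_j(r_\lambda)$ converging weakly, along a sequence, to some
$c\in\mathcal Z_j(r)$. On $U$, the associated functions, normalized to have mean
zero, satisfy $v_\lambda\rightharpoonup v$ in $W^{2,2}$.

Put $Z_i=\nabla^\perp\psi_i$ and $X_iv=\nabla^2v(Z_i,Z_i)$. The equation
$[f+g_\lambda,v_\lambda]=0$ becomes:
\begin{equation}\label{pert}
[f,v_\lambda]=\lambda^{2-\gamma}\Big(\chi\sum_{i=1}^2\cos(\lambda\psi_i)X_iv_\lambda
+O(\lambda^{-1})\Big)\qquad\mbox{in }L^2(U).
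\end{equation}

\smallskip
{\bf 2.} Let $\Phi$ be smooth with $\nabla\Phi\neq0$, and let $\mu$ be any test
function in $U$. Two integrations by parts give
$\int\mu e^{i\lambda\Phi}v_\lambda=O(\lambda^{-2})$. Consequently:
\begin{equation}\label{osc}
\int\mu e^{i\lambda\Phi}\nabla^2v_\lambda
=-\lambda^2\int\mu e^{i\lambda\Phi}v_\lambda\,\nabla\Phi\otimes\nabla\Phi
+O(\lambda^{-1}),
\end{equation}
and in particular:
\begin{equation}\label{osc2}
\int\mu e^{i\lambda\Phi}[f,v_\lambda]
=-\lambda^2\int\mu\,p(\nabla\Phi)e^{i\lambda\Phi}v_\lambda+O(\lambda^{-1}).
\end{equation}

First take $\Phi=\pm\psi_1\pm\psi_2$, so that $p(\nabla\Phi)$ does not vanish. Since
$\gamma>2$, the left hand side of (\ref{osc2}) tends to $0$ by (\ref{pert}). Thus
$\lambda^2\int\mu e^{i\lambda\Phi}v_\lambda\to0$ for every $\mu$. By (\ref{osc}):
\begin{equation}\label{cross}
\int\mu\chi\cos(\lambda\psi_1)\cos(\lambda\psi_2)X_2v_\lambda\to0.
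\end{equation}

Next take $\Phi=\psi_1$. The right hand side of (\ref{osc2}) is then
$O(\lambda^{-1})$. Take real parts, multiply by $\lambda^{\gamma-2}$, and use
(\ref{pert}) and (\ref{cross}). Since $\gamma<3$, we obtain:
$$\int\mu\chi\,(1+\cos2\lambda\psi_1)X_1v_\lambda\to0.$$
As $Z_1\cdot\nabla\psi_1=0$, an integration by parts along $Z_1$ shows that:
$$\int\mu\chi\cos(2\lambda\psi_1)X_1v_\lambda
=\int\cos(2\lambda\psi_1)\,\tilde\mu\cdot\nabla v_\lambda=O(\lambda^{-1}),$$
where $\tilde\mu$ is a test field independent of $\lambda$. Hence
$\int\mu\chi X_1v=0$ for all $\mu$, that is, $X_1v=0$. Likewise $X_2v=0$.

In the basis $Z_1,Z_2$, the form $\nabla^2f$ has zero diagonal and is
nondegenerate. So $[f,v]=0$ means that $\nabla^2v(Z_1,Z_2)=0$. Therefore
$\nabla^2v=0$ on $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thgen}]
{\bf 1.} Let $\mathcal S$ be the set of smooth embeddings with $K<0$ somewhere. We
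claim that $\mathcal S$ does not meet the interior of $\mathcal F_j$.

By jet transversality (see \cite{BW}), the following holds for an open and dense
set of smooth embeddings: $dK\neq0$ on $\{K=0\}$, and the kernel of $\Pi$ is
transversal to the curve $\{K=0\}$ except at isolated points. Real analytic maps,
for an analytic structure on $M$, are dense in $\C^\infty$. So if the claim fails,
the interior of $\mathcal F_j$ contains an analytic $r\in\mathcal S$ with this
property. Let $c\in\mathcal Z_j(r)$ be given by Lemma \ref{ripple}.

Let $E$ be a component of $\{K>0\}\cap\mathrm{int}\,M$. As $\mathrm{int}\,M$ is
connected, $\partial E$ contains an interior arc of $\{K=0\}$, with $K<0$ on its
other side. At some point of this arc, its tangent $\tau$ satisfies
$\tau\cdot\Pi\tau\neq0$. There the arc is noncharacteristic for (\ref{bracket}).
After subtracting an affine function, $v$ vanishes on one side of the arc. By
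Holmgren's theorem \cite[Theorem 8.6.5]{Ho}, it vanishes near that point.

In $E$ the equation is elliptic with analytic coefficients, so $c$ is analytic
there, and hence $dc=0$ in $E$. Since $\{K=0\}$ is a null set, $c$ is constant. This
contradicts $c\in\mathcal Z_j(r)$ and proves the claim.

\smallskip
{\bf 2.} By step 1, each set $\mathcal F_j\cap\overline{\mathcal S}$ is nowhere dense
in $X^s$. It remains to check that every $r\notin\overline{\mathcal S}$ is elliptic.

If $s<2$, then $\overline{\mathcal S}=X^s$. Indeed, adding
$\lambda^{-2}g(\lambda x)$ to a smooth local graph, with $g\in\C_c^\infty$, changes
the Hessian at $0$ by any prescribed matrix, and the perturbation tends to $0$ in
$\C^s$. If $s\geq2$ and $K\leq0$ at some point, then an arbitrarily small smooth
perturbation makes $K$ negative there. This persists under smooth approximation,
so $r\in\overline{\mathcal S}$.

The linear bending property now follows from Theorem \ref{thell}.
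\end{proof}

\begin{remark}\label{remsharp}
The bound $s<3$ in the dichotomy is optimal. Let $f$ be $\C^3$-close to
$x_1^2-x_2^2$ on a disc. Then (\ref{bracket}) reads
$\partial_{22}v=\alpha_1\partial_{11}v+\alpha_2\partial_{12}v$, with
$(\alpha_1,\alpha_2)$ close to $(1,0)$ in $\C^1$. Extend these coefficients to the
plane. The system:
$$\partial_2w_1=\partial_1w_2,\qquad
\partial_2w_2=\partial_1(\alpha_1w_1+\alpha_2w_2)$$
is strictly hyperbolic with $\C^1$ coefficients, so its Cauchy problem is well posed
in $L^2$. Its solutions are the pairs $(\partial_{11}v,\partial_{12}v)$ with
$v\in W^{2,2}_{loc}$ solving the equation. Thus, for $s\geq3$, an open set of saddle
surfaces has infinite dimensional $\V$.
\end{remark}

\section{Appendix A - admissible sets}

\begin{lemma}\label{basic}
Let $S$ be admissible.
\begin{itemize}
\item[(i)] $W^{1,2}(S)$ embeds compactly into $L^q(S)$, for every $q<\infty$.
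\item[(ii)] The operators $f\mapsto\fint_{D(\cdot,\rho)}f$ are bounded on $L^1(S)$
and on $L^\infty(S)$, uniformly in $\rho$. The quantity:
$$\int_S\fint_{D(x,\rho)}|f(x')-f(x)|^2\dd x'\dd x$$
is at most $C\rho^2\|\nabla f\|^2_{L^2}$ for $f\in W^{1,2}(S)$. For $f\in L^2(S)$,
it tends to $0$ as $\rho\to0$.
\item[(iii)] For a.e. $x\in S$ we have $h^{-1}\dist(x+h\zeta,S)\to|\zeta\cdot\n(x)|$,
locally uniformly in $\zeta$, and:
$$h^{-2}\int_S\psi\Big(\frac{x'-x}h\Big)\dd x'\to\int_{T_xS}\psi\qquad
\forall\psi\in\C_c(\R^3).$$
\end{itemize}
\end{lemma}
\begin{proof}
By (S2), the gradient of an element of $W^{1,2}(S)$ is determined by the function,
and (S3) extends to $W^{1,2}(S)$ by density. Assertion (i) is the
Rellich--Kondrachov theorem for spaces satisfying (S1) and (S3)
\cite[Section 8]{HK}.

The first claim in (ii) follows from (S1) and Fubini's theorem. For the second, take
a maximal $\rho$-separated set $\{x_i\}\subset S$ and apply (S3) on each
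$D(x_i,2\rho)$. The enlarged discs have bounded overlap, by (S1). The third claim
follows by density of Lipschitz functions in $L^2(S)$.

For (iii), let $x=r(\xi)$, where the chart $r$ is differentiable at $\xi$ and $\xi$
is a Lebesgue point of its Jacobian. For each $L$ and small $h$ we have
$D(x,Lh)\subset r(B(\xi,CLh))$. Moreover, $(r(\xi+hv)-x)/h\to\nabla r(\xi)v$ locally
uniformly in $v$. This gives the first limit, and the area formula gives the second.
\end{proof}

\begin{lemma}
The following subsets of $\R^3$ are admissible:
\begin{itemize}
\item[(i)] compact connected Lipschitz surfaces, that is, compact connected sets
which are locally bilipschitz equivalent to a disc or a half-disc;
\item[(ii)] bilipschitz images of finite, connected, purely two-dimensional
simplicial complexes in which the link of each vertex is connected.
\end{itemize}
\end{lemma}
\begin{proof}
Conditions (S1) and (S2) are clear, and (S3) is invariant under bilipschitz maps.
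Let $\rho$ be small. In case (i), $D(x,\rho)$ lies in the image, under a chart, of a
convex planar set of diameter at most $C\rho$. In case (ii), it lies in a copy,
scaled by a factor at most $C\rho$, of one of finitely many truncated cones. Each
cone is a union of planar sectors connected to each other through common edges, so
it supports a Poincar\'e inequality. This proves (S3) for small $\rho$. The
Poincar\'e inequality on all of $S$ follows by connectedness. It gives (S3) for the
remaining $\rho$, once $C_0$ is large.
\end{proof}

\section{Appendix B - a proof of Corollary \ref{corgamma}}

The upper bounds are given by Theorems \ref{thupper}, \ref{thell} and \ref{thgen}.
For the lower bounds, let $E^h(u^h)\leq Ce^h$ and let $V^h[u^h]$ converge in
$W^{1,2}(S)$. Then $\|(F^h-\Id)P\|_{L^2}\leq C\e$. The rotations $Q^h$ from the proof
of Theorem \ref{thlower} satisfy $\|F^h-Q^h\|_{L^2}\leq C\e$. Since
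$|Q-\Id|\leq C|(Q-\Id)P|$ for every rotation $Q$, it follows that
$|Q^h-\Id|\leq C\e$. So that proof applies with $Q^h=\Id$ and $c^h=0$. As
$I(V,B)\geq\tilde I(V)$, both lower bounds follow. \qed

\begin{thebibliography}{99}

\bibitem{Al} G. Alessandrini, \textit{Strong unique continuation for general elliptic
equations in 2D}, J. Math. Anal. Appl. {\bf 386} (2012), 669--676.

\bibitem{BW} D. Bleecker and L. Wilson, \textit{Stability of Gauss maps},
Illinois J. Math. {\bf 22} (1978), 279--289.

\bibitem{CY1} L.-B. Chen and P.-F. Yao, \textit{Strain tensors and matching property on
degenerated hyperbolic surfaces}, arXiv:2107.09269.

\bibitem{CY2} L.-B. Chen and P.-F. Yao, \textit{Strain tensors and matching property on
surfaces with the Gauss curvature changing sign}, arXiv:2111.15189.

\bibitem{CDG} D. Cioranescu, A. Damlamian and G. Griso, \textit{The periodic unfolding
method in homogenization}, SIAM J. Math. Anal. {\bf 40} (2008), 1585--1620.

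\bibitem{FJMM} G. Friesecke, R. James, M.G. Mora and S. M\"uller, \textit{Derivation of
nonlinear bending theory for shells from three-dimensional nonlinear elasticity by
Gamma-convergence}, C. R. Math. Acad. Sci. Paris {\bf 336} (2003), 697--702.

\bibitem{FJMgeo} G. Friesecke, R. James and S. M\"uller, \textit{A theorem on geometric
rigidity and the derivation of nonlinear plate theory from three dimensional
elasticity}, Comm. Pure Appl. Math. {\bf 55} (2002), 1461--1506.

\bibitem{FJMhier} G. Friesecke, R. James and S. M\"uller, \textit{A hierarchy of plate
models derived from nonlinear elasticity by gamma-convergence},
Arch. Ration. Mech. Anal. {\bf 180} (2006), 183--236.

\bibitem{GT} D. Gilbarg and N.S. Trudinger, \textit{Elliptic partial differential
equations of second order}, 2nd edition, Springer (1983).

\bibitem{Gr} G. Griso, \textit{Asymptotic behavior of structures made of plates},
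Anal. Appl. {\bf 3} (2005), 325--356.

\bibitem{HK} P. Haj{\l}asz and P. Koskela, \textit{Sobolev met Poincar\'e},
Mem. Amer. Math. Soc. {\bf 145} (2000), no. 688.

\bibitem{Ho} L. H\"ormander, \textit{The analysis of linear partial differential
operators I}, Springer (1983).

\bibitem{HLP} P. Hornung, M. Lewicka and M.R. Pakzad, \textit{Infinitesimal isometries on
developable surfaces and asymptotic theories for thin developable shells},
J. Elasticity {\bf 111} (2013), 1--19.

\bibitem{LD} H. Le Dret, \textit{Modeling of a folded plate},
Comput. Mech. {\bf 5} (1990), 401--416.

\bibitem{LR} H. Le Dret and A. Raoult, \textit{The membrane shell model in nonlinear
elasticity: a variational asymptotic derivation},
J. Nonlinear Sci. {\bf 6} (1996), 59--84.

\bibitem{LMP} M. Lewicka, M.G. Mora and M.R. Pakzad, \textit{Shell theories arising as low
energy $\Gamma$-limit of 3d nonlinear elasticity}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)
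{\bf 9} (2010), 253--295; arXiv:0803.0358.

\bibitem{LMPell} M. Lewicka, M.G. Mora and M.R. Pakzad, \textit{The matching property of
infinitesimal isometries on elliptic surfaces and elasticity of thin shells},
Arch. Ration. Mech. Anal. {\bf 200} (2011), 1023--1050; arXiv:0811.2238.

\bibitem{LP} M. Lewicka and M.R. Pakzad, \textit{The infinite hierarchy of elastic shell
models: some recent results and a conjecture}, arXiv:0907.1585.

\bibitem{LT} M. Ljulj and J. Tamba\v ca, \textit{A Naghdi type nonlinear model for shells
with little regularity}, J. Elasticity {\bf 142} (2020), 447--494.

\bibitem{Ni} L. Nirenberg, \textit{Lectures on linear partial differential equations},
CBMS Regional Conference Series {\bf 17}, Amer. Math. Soc. (1973).

\bibitem{Spivak} M. Spivak, \textit{A comprehensive introduction to differential geometry,
Vol. V}, 2nd edition, Publish or Perish (1979).

\bibitem{Ta} J. Tamba\v ca, \textit{A new linear shell model for shells with little
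regularity}, J. Elasticity {\bf 117} (2014), 163--188.

\bibitem{TT} J. Tamba\v ca and Z. Tutek, \textit{A new linear Naghdi type shell model for
shells with little regularity}, Appl. Math. Model. {\bf 40} (2016), 10549--10562.

\bibitem{Yao} P.-F. Yao, \textit{Linear strain tensors on hyperbolic surfaces and
asymptotic theories for thin shells}, arXiv:1708.07202.

\end{thebibliography}
\end{document}
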